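\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\be}{\mathbf{e}}

\title{Uniformly cross intersecting families:\\ a proof of the Ahlswede--Cai--Zhang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two families $\cA,\cB$ of subsets of $[n]$ form an $\ell$-cross-intersecting
pair if every member of $\cA$ has exactly $\ell$ elements in common with every
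member of $\cB$. Ahlswede, Cai and Zhang conjectured in 1989 that
$|\cA||\cB|\le\binom{2\ell}{\ell}2^{n-2\ell}$ for all such pairs. This was known
for $\ell\le2$ and, by a theorem of Alon and Lubetzky, for all sufficiently
large $\ell$.

We prove the conjecture for every $\ell$, and find the maximum of $|\cA||\cB|$
and all the extremal pairs for all $1\le\ell\le n$. The bound follows from a
stronger inequality, involving the affine dimensions of the two families, which
has a short inductive proof. As an application, for every fixed interval $L$ of
at least two positive integers and all large $n$, we determine the unique
largest pair whose cross-intersections have sizes in $L$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $L$ be a finite set of non-negative integers. A pair $(\cA,\cB)$ of families
of subsets of $[n]=\{1,\ldots,n\}$ is \emph{$L$-cross-intersecting} if
$|A\cap B|\in L$ whenever $A\in\cA$ and $B\in\cB$. Write $P_L(n)$ for the largest
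value of $|\cA||\cB|$ among these pairs. When $L=\{\ell\}$ we speak of
$\ell$-cross-intersecting pairs and write $P_\ell(n)$. Our main goal is to
compute $P_\ell(n)$, and to list the pairs attaining it, with no restriction on
$\ell$ or $n$.

Problems on families with restricted intersections go back to the theorem of
Erd\H{o}s, Ko and Rado \cite{EKR}. The two-family version above arose in the
work of Frankl and R\"odl \cite{FR} on forbidden intersections. They showed that
$P_0(n)\le2^n$, which is tight, and that $P_\ell(n)\le2^{n-1}$ for $\ell\ge1$.

Ahlswede, Cai and Zhang \cite{ACZ} observed that, for $n\ge2\ell$, one may take
$\cA=\{[2\ell]\}$ and let $\cB$ consist of the sets meeting $[2\ell]$ in $\ell$
elements. Thus
\begin{equation}\label{eq:acz}
P_\ell(n)\ge\binom{2\ell}{\ell}2^{n-2\ell},
\end{equation}
and they conjectured that equality always holds. The cases $\ell=0,1$ follow from
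\cite{FR}, and Keevash and Sudakov \cite{KS} settled the case $\ell=2$. Alon and
Lubetzky \cite{AL} then proved the conjecture for all $\ell\ge\ell_0$, where
$\ell_0$ is an unspecified constant, and described the extremal pairs in that
range. They asked whether their theorem holds for all $\ell$. To the best of our
knowledge, the cases $3\le\ell<\ell_0$ have remained open.

The extremal pairs found in \cite{AL} are of the following form. Partition $[n]$
into \emph{blocks} $S_1,\ldots,S_\kappa$, each of size $1$ or $2$, and two
possibly empty sets $X,Y$, and let
\begin{equation}\label{eq:block}
\begin{aligned}
\cA&=\Big\{W\cup\bigcup_{r\in J}S_r~:~J\subset[\kappa],\ |J|=\ell,\ W\subset X\Big\},\\
\cB&=\Big\{B\subset[n]\setminus X~:~|B\cap S_r|=1\text{ for all }r\in[\kappa]\Big\}.
\end{aligned}
\end{equation}
We call $(\cA,\cB)$, and also $(\cB,\cA)$, a \emph{block pair} with $\kappa$
blocks. The next theorem proves the conjecture in full and answers the question
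of Alon and Lubetzky.

\begin{theorem}\label{thm:main}
Let $1\le\ell\le n$.
\begin{enumerate}[(a)]
\item If $n\ge2\ell-1$, then $P_\ell(n)=\binom{2\ell}{\ell}2^{n-2\ell}$, and the
maximum is attained precisely by the block pairs with $2\ell-1$ or $2\ell$ blocks.
\item If $n\le2\ell-1$, then $P_\ell(n)=\binom{n}{\ell}$, and the maximum is
attained only when one family is $\{[n]\}$ and the other is $\binom{[n]}{\ell}$.
\end{enumerate}
\end{theorem}

If $\tau$ of the blocks have size $2$, then the pair \eqref{eq:block} satisfies
\[
|\cA||\cB|=\binom{\kappa}{\ell}2^{|X|}\cdot2^{\tau+|Y|}=\binom{\kappa}{\ell}2^{n-\kappa},
\]
so the pairs listed in the theorem do have the stated size.

Several intersection sizes were studied by Sgall \cite{Sgall} and by Keevash and
Sudakov \cite{KS}. If $|L|=s$ and $n$ is large, then
$P_L(n)\le2^n\sum_{i<s}\binom ni$, with equality for $L=\{0,\ldots,s-1\}$.
The value of $P_{\{1,2\}}(n)$ was also found in \cite{KS}, confirming a special
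case of a conjecture of Sgall. Alon and Lubetzky \cite{AL} asked for tight bounds,
and for the extremal pairs, when all members of $L$ are bounded from below.
Theorem \ref{thm:main} allows us to answer this for fixed $L$ and large $n$.
The answer is the natural extension of the construction of \cite{ACZ}, for which
we claim no novelty:
\begin{equation}\label{eq:star}
\begin{aligned}
\cA^*&=\{A\subset[n]~:~[2\ell-1]\subset A\},\\
\cB^*&=\{B\subset[n]~:~|B\cap[2\ell-1]|\ge\ell,\ |B|\le\ell+s-1\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:L}
Let $\ell\ge1$ and $s\ge2$, and let $L$ be a set of $s$ integers with
$\min L\ge\ell$. There is $n_0=n_0(L)$ such that, for $n\ge n_0$, every
$L$-cross-intersecting pair $\cA,\cB\subset2^{[n]}$ satisfies
\[
|\cA||\cB|\le|\cA^*||\cB^*|
=2^{n-2\ell+1}\sum_{j=0}^{s-1}\binom{2\ell-1}{\ell+j}\sum_{i=0}^{s-1-j}\binom{n-2\ell+1}{i}.
\]
Equality holds iff $L=\{\ell,\ldots,\ell+s-1\}$ and $(\cA,\cB)$ is the pair
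\eqref{eq:star}, up to permuting $[n]$ and exchanging the two families.
\end{theorem}

Like the proof in \cite{AL}, our proof of Theorem \ref{thm:main} uses the real
linear spaces determined by the two families together with Sperner-type bounds.
The new ingredient is an induction hypothesis that keeps track of the dimensions
of these spaces. We split one family according to its traces on the support of a
minimal positive linear relation, and add up the resulting bounds with the LYM
inequality. No asymptotic estimates are needed.

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:bound} we prove
the inequality involving dimensions, which already implies the conjecture.
Section \ref{sec:equality} treats the cases of equality and completes the proof
of Theorem \ref{thm:main}. In Section \ref{sec:L} we reduce Theorem \ref{thm:L}
to a lemma, which is proved in Section \ref{sec:lemma}. We close with remarks and
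open problems in Section \ref{sec:concl}.

Throughout, $\subset$ allows equality, $\chi_A\in\mathbb R^n$ is the
characteristic vector of $A$, and $\be_i=\chi_{\{i\}}$. A family \emph{covers} a
set if each element of that set lies in one of its members.

\section{Preliminaries}\label{sec:prelim}
\subsection{The LYM inequality and the central binomial coefficients}
We use the following form of Sperner's Theorem.

\begin{theorem}[LYM inequality, see \cite{Lubell}]\label{thm:lym}
If $\cT$ is an antichain of subsets of a $t$-element set, then
$\sum_{T\in\cT}\binom{t}{|T|}^{-1}\le1$. In particular
$|\cT|\le\binom{t}{\lfloor t/2\rfloor}$.
\end{theorem}

For every integer $j$ put
\[
\gamma_j=\prod_{i=2}^{j}\Big(1-\frac1{2i}\Big),
\]
so that $\gamma_j=1$ for $j\le1$. For $j\ge1$ we have
$\gamma_j=\binom{2j}{j}2^{1-2j}$, and the right-hand side of \eqref{eq:acz} equals
$2^{n-1}\gamma_\ell$.

\begin{lemma}\label{lem:gamma}
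Let $j,m,t$ be integers.
\begin{enumerate}[(i)]
\item $\gamma_m\le\gamma_{m-1}<2\gamma_m$.
\item If $1\le j\le t$, then $\binom tj2^{1-t}\le\gamma_j$, with equality iff
$t\in\{2j-1,2j\}$.
\item If $j\ge1$, then $\gamma_j\gamma_{m+1-j}\le\gamma_m$. For $m\ge1$, equality
holds only if $j\in\{1,m\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate. For (ii), replacing $t$ by $t+1$ multiplies
$\binom tj2^{1-t}$ by $\frac{t+1}{2(t+1-j)}$. This factor exceeds $1$ for
$t<2j-1$, equals $1$ for $t=2j-1$, and is below $1$ for $t\ge2j$.

For (iii), if $j>m$ then the left-hand side is $\gamma_j$, which is at most
$\gamma_m$, and strictly smaller if $m\ge1$. If $j\le m$, then
\[
\gamma_{m+1-j}=\prod_{i=1}^{m-j}\Big(1-\frac1{2(i+1)}\Big)
\le\prod_{i=1}^{m-j}\Big(1-\frac1{2(i+j)}\Big)=\frac{\gamma_m}{\gamma_j},
\]
and the inequality is strict when $1<j<m$.
\end{proof}

\subsection{Dimension and circuits}
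For a nonempty family $\cF\subset2^{[n]}$ let
\[
U(\cF)=\mathrm{span}\{\chi_F-\chi_{F'}:F,F'\in\cF\}\subset\mathbb R^n,
\qquad\dim\cF=\dim U(\cF).
\]
A vector of $U(\cF)$ is determined by $\dim\cF$ suitably chosen coordinates,
whence the standard bound
\begin{equation}\label{eq:dim}
|\cF|\le2^{\dim\cF}.
\end{equation}

\begin{definition}
A \emph{relation} of $\cF$ is a vector $z\in U(\cF)^\perp$, that is, a vector for
which $\langle z,\chi_F\rangle$ is the same for all $F\in\cF$. A \emph{circuit} of
$\cF$ is a set which is inclusion-minimal among the supports of the nonzero
non-negative relations of $\cF$.
\end{definition}

These are the positive circuits of oriented matroid theory. The next two lemmas
record the elementary facts we need about them. The antichain argument is that of
Erd\H{o}s \cite{Erdos} for the Littlewood--Offord problem.

\begin{lemma}\label{lem:circuit}
Let $C$ be a circuit of $\cF$ of size $t$. Let $\cT=\{F\cap C:F\in\cF\}$ be the
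family of traces on $C$, and for $T\in\cT$ put $\cF_T=\{F\in\cF:F\cap C=T\}$.
\begin{enumerate}[(i)]
\item The relations supported in $C$ are the multiples of one vector $z_C$, which
is positive on all of $C$.
\item $\cT$ is an antichain. If $t\ge2$, then $|\cT|\ge2$, and so
$\emptyset,C\notin\cT$.
\item $\dim\cF_T\le\dim\cF-t+1$ for every $T\in\cT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_C$ be a non-negative relation with support $C$. Suppose that $z$ is a
relation supported in $C$ which is not a multiple of $z_C$. We may assume that $z$
has a positive entry. For the largest $\theta$ such that $z_C-\theta z\ge0$, this
vector is a nonzero relation whose support is a proper subset of $C$. This
contradicts minimality and proves (i).

All traces have the same inner product with $z_C$, so they form an antichain. If
there is only one trace, then $\be_i$ is a relation for each $i\in C$, and so
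$t=1$. This proves (ii).

By (i), the projection of $U(\cF)$ to $\mathbb R^C$ has dimension $t-1$. The kernel
of this projection thus has dimension $\dim\cF-t+1$, and it contains $U(\cF_T)$.
\end{proof}

\begin{lemma}\label{lem:span}
Suppose that $\cF$ has a relation all of whose $n$ entries are positive. Then the
vectors $z_C$, where $C$ ranges over the circuits, span all relations of $\cF$.
If also $|\cF|\ge2$, then $\cF$ has a circuit of size at least $2$.
\end{lemma}
\begin{proof}
The support of a nonzero non-negative relation contains a circuit $C$. Subtracting
a suitable multiple of $z_C$ leaves a non-negative relation with smaller support.
By induction, every non-negative relation is a combination of the vectors $z_C$.
Any relation becomes non-negative on adding a large multiple of the positive one,
and the first assertion follows. If all circuits are singletons, then by the first
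assertion every singleton is a circuit. Then $U(\cF)=\{0\}$ and $|\cF|=1$.
\end{proof}

\section{An upper bound in terms of dimension}\label{sec:bound}
Let $(\cA,\cB)$ be an $\ell$-cross-intersecting pair of nonempty families, where
$\ell\ge1$. Every $\chi_B$ with $B\in\cB$ is a relation of $\cA$, and vice versa.
Moreover $\chi_B\notin U(\cB)$, since for $A\in\cA$ the vector $\chi_A$ is
orthogonal to $U(\cB)$ but not to $\chi_B$. So the vectors $\chi_B$ span a subspace
of $U(\cA)^\perp$ of dimension $\dim\cB+1$, and
\begin{equation}\label{eq:n-1}
\dim\cA+\dim\cB\le n-1.
\end{equation}

\begin{theorem}\label{thm:dim}
Let $\ell\ge1$, and let $\cA,\cB\subset2^{[n]}$ be an $\ell$-cross-intersecting
pair of nonempty families. For every integer $d\ge\dim\cA+\dim\cB$,
\[
|\cA||\cB|\le2^d\gamma_m,\qquad\text{where }m=\ell+d+1-n.
\]
\end{theorem}

By \eqref{eq:n-1} we may always take $d=n-1$, which gives the conjectured bound
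\begin{equation}\label{eq:conj}
|\cA||\cB|\le2^{n-1}\gamma_\ell=\binom{2\ell}{\ell}2^{n-2\ell}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We fix $\ell$ and use induction on $n$. Note that $n\ge\ell$. If $|\cA|=|\cB|=1$,
then $d\ge0$ and $m\le d+1$, so Lemma \ref{lem:gamma}(i) gives
$2^d\gamma_m\ge2^d\gamma_{d+1}\ge1$. This includes the base case $n=\ell$.

Suppose next that one of the families, say $\cB$, has no member containing some
element $i$. Let $\cA'=\{A\setminus\{i\}:A\in\cA\}$. Then $(\cA',\cB)$ is an
$\ell$-cross-intersecting pair on $n-1$ elements. If $|\cA'|=|\cA|$, the induction
hypothesis with the same $d$ gives $|\cA||\cB|\le2^d\gamma_{m+1}\le2^d\gamma_m$.
Otherwise $\be_i\in U(\cA)$, so $\dim\cA'=\dim\cA-1$. The induction hypothesis with
$d-1$ then gives $|\cA||\cB|\le2|\cA'||\cB|\le2\cdot2^{d-1}\gamma_m$.

We may therefore assume that both families cover $[n]$ and, by symmetry, that
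$|\cA|\ge2$. The vector $\sum_{B\in\cB}\chi_B$ is a relation of $\cA$ with positive
entries. By Lemma \ref{lem:span}, $\cA$ has a circuit $C$ of size $t\ge2$. Let
$\cT$ be the antichain of traces of $\cA$ on $C$, and let
$\cA_T=\{A\in\cA:A\cap C=T\}$.

\begin{claim}\label{clm:fibre}
Every $T\in\cT$ satisfies $|\cA_T||\cB|\le2^{d-t+1}\gamma_{m+1-|T|}$.
\end{claim}
\begin{proof}[Proof of Claim]
By Lemma \ref{lem:circuit}(ii), $Z=C\setminus T$ is a nonempty proper subset of $C$.
No member of $\cA_T$ meets $Z$. Hence $\cA_T$ and $\cB'=\{B\setminus Z:B\in\cB\}$
form an $\ell$-cross-intersecting pair on $n-t+|T|<n$ elements.

The key point is that $|\cB'|=|\cB|$. If $B_1,B_2\in\cB$ agree outside $Z$, then
$\chi_{B_1}-\chi_{B_2}$ is a relation of $\cA$ supported in a proper subset of $C$.
It is therefore zero, by Lemma \ref{lem:circuit}(i).

By Lemma \ref{lem:circuit}(iii), $\dim\cA_T+\dim\cB'\le d-t+1$. The claim now
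follows from the induction hypothesis, as
\[
\ell+(d-t+1)+1-(n-t+|T|)=m+1-|T|.\qedhere
\]
\end{proof}

We sum over $T$, recalling that $|T|\ge1$. Using in turn Claim \ref{clm:fibre},
Lemma \ref{lem:gamma}(ii), Lemma \ref{lem:gamma}(iii) and Theorem \ref{thm:lym},
we get
\begin{equation}\label{eq:chain}
|\cA||\cB|\le2^d\sum_{T\in\cT}2^{1-t}\gamma_{m+1-|T|}
\le2^d\sum_{T\in\cT}\frac{\gamma_{|T|}\gamma_{m+1-|T|}}{\binom{t}{|T|}}
\le2^d\gamma_m\sum_{T\in\cT}\frac{1}{\binom{t}{|T|}}
\le2^d\gamma_m.
\end{equation}
This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:equality}
Call an $\ell$-cross-intersecting pair \emph{extremal} if equality holds in
\eqref{eq:conj}. For part (a), it remains to show that an extremal pair is a block
pair with $2\ell-1$ or $2\ell$ blocks. We do so by induction on $n$.

Suppose that $i$ lies in no member of $\cB$, and let
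$\cA'=\{A\setminus\{i\}:A\in\cA\}$. By \eqref{eq:conj}, $|\cA|=2|\cA'|$ and
$(\cA',\cB)$ is extremal on $[n]\setminus\{i\}$. By induction it is a block pair,
and adding $i$ to $X$ or to $Y$ shows that $(\cA,\cB)$ is one too. The case $n=1$
is trivial. So we assume that
\[
(\cA,\cB)\text{ is extremal},\qquad n\ge2,\qquad\text{both }\cA\text{ and }\cB\text{ cover }[n].
\]
In particular, each family has a relation with positive entries, and no set can be
added to either family. Put $k=\dim\cA$ and $h=\dim\cB$. If $k+h\le n-2$, then
Theorem \ref{thm:dim} gives
$|\cA||\cB|\le2^{n-2}\gamma_{\ell-1}<2^{n-1}\gamma_\ell$. Hence
\begin{equation}\label{eq:k+h}
k+h=n-1.
\end{equation}

\subsection{Two lemmas on the circuits of an extremal pair}
Call a circuit $C$ \emph{long} if $|C|\ge2$ and $|C|\in\{2\ell-1,2\ell\}$. Both
lemmas below also hold with the roles of $\cA$ and $\cB$ exchanged.

\begin{lemma}\label{lem:long}
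Every circuit of $\cA$ of size at least $3$ is long. If $C$ is a long circuit of
$\cA$, then the traces of $\cA$ on $C$ are exactly the $\ell$-subsets of $C$, each
trace $T$ satisfies $|\cA_T|=2^{k-|C|+1}$, and $|\cB|=2^h$.
\end{lemma}
\begin{proof}
Let $C$ be any circuit of $\cA$ of size $t\ge2$. With $d=n-1$ and $m=\ell$, all the
inequalities in \eqref{eq:chain} are equalities. By Lemma \ref{lem:gamma}(ii), every
trace has size $j=\lceil t/2\rceil$, and by Lemma \ref{lem:gamma}(iii),
$j\in\{1,\ell\}$. This gives the first assertion. Now let $C$ be long, so that
$j=\ell$. Equality in the last step of \eqref{eq:chain} means that all
$\binom t\ell$ sets of size $\ell$ are traces. Equality in the first step, with
\eqref{eq:k+h}, gives $|\cA_T||\cB|=2^{k-t+1}2^h$ for each trace $T$. By
\eqref{eq:dim} and Lemma \ref{lem:circuit}(iii), $|\cA_T|\le2^{k-t+1}$ and
$|\cB|\le2^h$, so both are equalities.
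\end{proof}

\begin{lemma}\label{lem:cube}
If all circuits of $\cB$ have size at most $2$, then there is a partition
$[n]=F\cup M_1\cup N_1\cup\dots\cup M_h\cup N_h$, with all $M_r,N_r$ nonempty, such
that $\cB$ consists of the $2^h$ sets $F\cup Q_1\cup\dots\cup Q_h$ with
$Q_r\in\{M_r,N_r\}$.
\end{lemma}
\begin{proof}
Let $F$ be the intersection of the members of $\cB$. As $\cB$ covers $[n]$, the
circuits of size $1$ are the singletons in $F$. Let $G$ be the graph on
$[n]\setminus F$ whose edges are the circuits of size $2$. By Lemma
\ref{lem:circuit}(ii), the traces of $\cB$ on an edge $\{i,j\}$ are $\{i\}$ and
$\{j\}$, so the corresponding relation is $\be_i+\be_j$. By Lemma \ref{lem:span},
$G$ has no isolated vertices, and the affine hull of $\{\chi_B:B\in\cB\}$ is the
solution set of the system
\[
x_i=1\quad(i\in F),\qquad x_i+x_j=1\quad(\{i,j\}\text{ an edge of }G).
\]
Any member of $\cB$ gives a proper $2$-colouring of $G$, so $G$ is bipartite. The
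solution set thus has one free parameter for each component, and so there are $h$
components. Let $M_r,N_r$ be the two sides of the $r$-th component. The $0$--$1$
solutions are the sets listed in the statement. Every point $x$ of the affine hull
satisfies $\langle\chi_A,x\rangle=\ell$ for all $A\in\cA$, so by maximality all
these sets belong to $\cB$.
\end{proof}

\subsection{The extremal pairs for $n\ge2\ell-1$}
First, one of the two families has a long circuit. If $\ell=1$, then
$|\cA||\cB|=2^{n-1}\ge2$. So by Lemma \ref{lem:span} some circuit has size at least
$2$, and by Lemma \ref{lem:long} it is long. If $\ell\ge2$ and no circuit is long,
then by Lemma \ref{lem:long} all circuits of both families have size at most $2$.
Lemma \ref{lem:cube} then gives $|\cA||\cB|=2^{k+h}>2^{n-1}\gamma_\ell$, which is
false.

So we may assume that $C$ is a long circuit of $\cA$. Put $\kappa=|C|$ and note that
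$\kappa\ge\ell+1$. By Lemma \ref{lem:long}, $|\cB|=2^h$. If $\cB$ had a circuit of
size $t\ge3$, then Lemma \ref{lem:circuit}, Theorem \ref{thm:lym} and
\eqref{eq:dim} would give $|\cB|\le\binom{t}{\lfloor t/2\rfloor}2^{h-t+1}<2^h$.
Hence $\cB$ has the form described in Lemma \ref{lem:cube}.

Every member of $\cA$ meets $C$ in $\ell$ elements, so $C\in\cB$ by maximality.
Renaming if necessary, $C=F\cup M_1\cup\dots\cup M_h$. By maximality again,
\begin{equation}\label{eq:Aform}
\cA=\{A\subset[n]~:~|A\cap C|=\ell,\ |A\cap N_r|=|A\cap M_r|\text{ for all }r\in[h]\}.
\end{equation}
Together with Lemma \ref{lem:long} and \eqref{eq:k+h}, this shows that every
$\ell$-subset $T$ of $C$ satisfies
\[
\prod_{r=1}^h\binom{|N_r|}{|T\cap M_r|}=|\cA_T|=2^{n-\kappa-h}=\prod_{r=1}^h2^{|N_r|-1}.
\]
For $a\ge1$ we have $\binom ab\le2^{a-1}$, with equality only for
$(a,b)\in\{(1,0),(1,1),(2,1)\}$. Therefore
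\begin{equation}\label{eq:three}
(|N_r|,|T\cap M_r|)\in\{(1,0),(1,1),(2,1)\}\qquad\text{for all }r\in[h]\text{ and }T\in\tbinom C\ell.
\end{equation}

Suppose that $|M_r|=1$ for all $r$. Since $\kappa\ge\ell+1$, some $T$ avoids $M_r$,
and \eqref{eq:three} gives $|N_r|=1$. By \eqref{eq:Aform}, $(\cA,\cB)$ is then a
block pair with $\kappa$ blocks: the sets $M_r\cup N_r$ and the singletons in $F$.

Suppose instead that $|M_r|\ge2$ for some $r$. By \eqref{eq:three} no $T$ contains two
elements of $M_r$, so $\ell=1$. Then $\kappa=2$, $h=1$, $M_1=C$, $F=\emptyset$ and
$|N_1|\le2$. Thus $\cB=\{C,N_1\}$, and $\cA$ consists of the sets with one element in
each of $C$ and $N_1$. This is a block pair with $2=2\ell$ blocks. Part (a) is proved.

\subsection{The range $n\le2\ell-1$}
We prove part (b) by induction on $\ell$. For $n=2\ell-1$ it follows from part (a),
and this covers $\ell=1$. Let $\ell\le n\le2\ell-2$. For $i\in[n]$ put
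$\cA(i)=\{A\setminus\{i\}:i\in A\in\cA\}$, and define $\cB(i)$ likewise. These two
families are $(\ell-1)$-cross-intersecting on $n-1\le2(\ell-1)-1$ elements. Counting
the triples $(A,B,i)$ with $i\in A\cap B$ gives
\[
\ell|\cA||\cB|=\sum_{i=1}^n|\cA(i)||\cB(i)|\le n\binom{n-1}{\ell-1}=\ell\binom n\ell.
\]
If equality holds, then it holds for every $i$. So both families cover $[n]$, and by
induction one of them, say $\cB$, contains $[n]$. All members of $\cA$ then have size
$\ell$, and hence lie inside every member of $\cB$. Thus $\cB=\{[n]\}$ and
$\cA=\binom{[n]}\ell$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:L} and a lemma}\label{sec:L}
We begin with a recurrence obtained by splitting on one element. This technique goes
back to \cite{FR}, and recurrences of this kind for $P_L(n)$ appear in
\cite{Sgall,KS}. We need a version that keeps the error term.

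Given a pair of nonempty families, let $p_i$ and $q_i$ be the proportions of the
members of $\cA$ and of $\cB$, respectively, that contain $i$. Averaging $|A\cap B|$
shows that an $L$-cross-intersecting pair satisfies
\begin{equation}\label{eq:pq}
\sum_{i=1}^np_iq_i\le\max L.
\end{equation}
Let $\partial_i\cA$ be the number of $A\in\cA$ with $A\triangle\{i\}\notin\cA$. Put
$L'=\{x\in L:x+1\in L\}$, and note that $P_\emptyset(n)=0$.

\begin{lemma}\label{lem:rec}
For every $L$-cross-intersecting pair of nonempty families and every $i\in[n]$,
\[
|\cA||\cB|+(1-2q_i)\,\partial_i\cA\cdot|\cB|\le2P_L(n-1)+2P_{L'}(n-1).
\]
\end{lemma}
\begin{proof}
Let $\cA_\cup$ consist of the sets $A\subset[n]\setminus\{i\}$ for which at least one
of $A,A\cup\{i\}$ is in $\cA$, and $\cA_\cap$ of those for which both are. Let
$\cB_0=\{B\in\cB:i\notin B\}$ and $\cB_1=\{B\setminus\{i\}:i\in B\in\cB\}$. Then
$|\cA|=|\cA_\cup|+|\cA_\cap|$, $\partial_i\cA=|\cA_\cup|-|\cA_\cap|$ and
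$(1-2q_i)|\cB|=|\cB_0|-|\cB_1|$. So the left-hand side equals
$2|\cA_\cup||\cB_0|+2|\cA_\cap||\cB_1|$. The pair $(\cA_\cup,\cB_0)$ is
$L$-cross-intersecting, and the pair $(\cA_\cap,\cB_1)$ is $L'$-cross-intersecting.
\end{proof}

Write $\rho_L(n)=2^{-n}P_L(n)$. If $n\ge4\max L$, then by \eqref{eq:pq} some $i$ has
$p_i\le\frac12$ or $q_i\le\frac12$. Lemma \ref{lem:rec} and symmetry give
\begin{equation}\label{eq:rec}
\rho_L(n)\le\rho_L(n-1)+\rho_{L'}(n-1)\qquad\text{for }n\ge4\max L.
\end{equation}
Let $r$ be the length of the longest run of consecutive integers in $L$. Passing from
$L$ to $L'$ lowers $r$ by $1$, so by induction on $r$,
\begin{equation}\label{eq:run}
\rho_L(n)=O(n^{r-1})\qquad\text{for fixed }L.
\end{equation}

Now fix $\ell\ge1$. For $s\ge1$ let $L_s=\{\ell,\ldots,\ell+s-1\}$ and
$\rho_s=\rho_{L_s}$. Let
\[
g_s(n)=2^{-n}|\cA^*||\cB^*|=2^{1-2\ell}|\cB^*|
\]
be the normalized size of the pair \eqref{eq:star}, and put $c=\gamma_\ell/2$. This
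pair is $L_s$-cross-intersecting, so $\rho_s(n)\ge g_s(n)\ge2^{1-2\ell}$. Splitting
$\cB^*$ according to the element $n$ shows that, for $s\ge2$ and $n\ge2\ell$,
\begin{equation}\label{eq:g}
g_s(n)=g_s(n-1)+g_{s-1}(n-1),\qquad g_s(n)=c\binom{n}{s-1}+O(n^{s-2}).
\end{equation}
The next lemma, proved in Section \ref{sec:lemma}, identifies the optimal pairs
whenever \eqref{eq:rec} is nearly tight.

\begin{lemma}\label{lem:tight}
Let $s\ge2$, and suppose that $\rho_{s-1}(n)=g_{s-1}(n)$ for all large $n$. Put
\[
\epsilon_n=\rho_s(n-1)+g_{s-1}(n-1)-\rho_s(n).
\]
There is $\eta=\eta(\ell,s)>0$ with the following property. If $n$ is sufficiently
large and $\epsilon_n\le\eta/n$, then every $L_s$-cross-intersecting pair with
$|\cA||\cB|=P_{L_s}(n)$ is the pair \eqref{eq:star}, up to permuting $[n]$ and
exchanging the families.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:L}]
We first treat $L=L_s$, by induction on $s$, in the manner of the progressive
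induction of Simonovits \cite{Sim}. Theorem \ref{thm:main} gives
$\rho_1(n)=g_1(n)=c$ for $n\ge2\ell-1$. Let $s\ge2$, assume that
$\rho_{s-1}(n)=g_{s-1}(n)$ for large $n$, and put $\xi(n)=\rho_s(n)-g_s(n)\ge0$.
By \eqref{eq:g} and \eqref{eq:rec},
\[
\xi(n-1)-\xi(n)=\epsilon_n\ge0\qquad\text{for all large }n.
\]
Hence $\sum_n\epsilon_n$ converges, and there are arbitrarily large $n$ with
$\epsilon_n\le\eta/n$. For such an $n$, Lemma \ref{lem:tight} gives $\xi(n)=0$. As
$\xi$ is non-negative and eventually non-increasing, $\xi(n)=\epsilon_n=0$ for all
large $n$. Lemma \ref{lem:tight} therefore applies to every large $n$, and the case
$L=L_s$ follows.

Let $L\ne L_s$ satisfy $|L|=s$ and $\min L\ge\ell$. If $L$ is not an interval, then
$\rho_L(n)=O(n^{s-2})$ by \eqref{eq:run}. If $L$ is an interval starting at
$\ell'>\ell$, then the case just proved gives
$\rho_L(n)=(\gamma_{\ell'}/2+o(1))\binom n{s-1}$, and $\gamma_{\ell'}<\gamma_\ell$.
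In both cases $\rho_L(n)<g_s(n)$ for large $n$.
\end{proof}

\section{Proof of Lemma \ref{lem:tight}}\label{sec:lemma}
Put $k_0=9(\ell+s)$ and $\eta=2^{-k_0-s-4}$. In this section, implicit constants and
the meaning of ``large'' depend only on $\ell$ and $s$. Let $n$ be large with
$\epsilon_n\le\eta/n$, and let $(\cA,\cB)$ be an $L_s$-cross-intersecting pair with
$|\cA||\cB|=2^n\rho_s(n)$. Partition $[n]$ into
\[
X=\{i:q_i\le\tfrac13\},\qquad Y=\{i\notin X:p_i\le\tfrac13\},\qquad K=[n]\setminus(X\cup Y).
\]
By \eqref{eq:pq}, $|K|\le k_0$. Lemma \ref{lem:rec} gives
$\partial_i\cA\cdot|\cB|\le3\cdot2^n\epsilon_n$ for each $i\in X$, and similarly for
$Y$. Thus
\begin{equation}\label{eq:boundary}
|\cB|\sum_{i\in X}\partial_i\cA\le3\eta2^n,\qquad|\cA|\sum_{i\in Y}\partial_i\cB\le3\eta2^n.
\end{equation}

\subsection{Reduction to a bounded core}
Define
\[
\tA=\{A:A\triangle W\in\cA\text{ for all }W\subset X\},\qquad
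\tB=\{B:B\triangle W\in\cB\text{ for all }W\subset Y\}.
\]
We use the edge-isoperimetric inequality for the cube \cite{Harper,Hart}: if
$\cF\subset2^X$ has density $\mu>0$, then at least $|\cF|\log_2(1/\mu)$ edges of the
cube $2^X$ join $\cF$ to its complement.

\begin{claim}\label{clm:clean}
We have $2^{-n}|\tA||\tB|>\rho_s(n)-2^{-k_0-1}$, and both $\tA$ and $\tB$ cover $[n]$.
\end{claim}
\begin{proof}
For $Z\subset[n]\setminus X$ consider the fibre $\cF_Z=\{W\subset X:Z\cup W\in\cA\}$.
We first show that a fibre of density greater than $1-2^{-s}$ is all of $2^X$. Let
$B\in\cB$, and choose $S\subset B\cap X$ with $|S|=\min\{s,|B\cap X|\}$. By averaging,
the fibre contains a whole subcube $\{W_0\cup W:W\subset S\}$ with
$W_0\subset X\setminus S$. This produces $|S|+1$ different intersection sizes with
$B$. So $|S|\le s-1$, and hence $S=B\cap X$. It follows that
$|(Z\cup W)\cap B|\in L_s$ for every $W\subset X$. This holds for all $B\in\cB$, so
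$\cF_Z=2^X$ by the maximality of $\cA$.

Every nonempty fibre other than $2^X$ thus has density $\mu\le1-2^{-s}$, and then
$\log_2(1/\mu)\ge2^{-s}$. The isoperimetric inequality gives
$|\cA\setminus\tA|\le2^s\sum_{i\in X}\partial_i\cA$, and the analogous bound holds for
$\cB$. By \eqref{eq:boundary},
\[
|\cA||\cB|-|\tA||\tB|\le|\cA\setminus\tA||\cB|+|\cA||\cB\setminus\tB|
\le6\cdot2^s\eta\cdot2^n<2^{-k_0-1}2^n.
\]

Finally, if $\tA$ or $\tB$ failed to cover some element, deleting that element would
give
\[
2^{-n}|\tA||\tB|\le\rho_s(n-1)=\rho_s(n)-g_{s-1}(n-1)+\epsilon_n\le\rho_s(n)-2^{1-2\ell}+\eta.
\]
This contradicts the first assertion.
\end{proof}

\begin{claim}\label{clm:onesided}
One of the sets $X,Y$ is empty.
\end{claim}
\begin{proof}
For $S\subset Y$ and $T\subset X$ let
\[
\tA_S=\{A\cap K:A\in\tA,\ A\cap Y=S\},\qquad\tB_T=\{B\cap K:B\in\tB,\ B\cap X=T\}.
\]
Then
\[
2^{-n}|\tA||\tB|=2^{-|K|}\sum_{S,T}|\tA_S||\tB_T|.
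\]
If $A_0\in\tA_S$ and $B_0\in\tB_T$, then every integer from $|A_0\cap B_0|$ to
$|A_0\cap B_0|+|S|+|T|$ is an intersection size of a member of $\tA$ with a member of
$\tB$. Hence $|S|+|T|\le s-1$. Moreover, if $|S|+|T|=s-1$, then $(\tA_S,\tB_T)$ is
$\ell$-cross-intersecting, and $|\tA_S||\tB_T|\le c2^{|K|}$ by \eqref{eq:conj}.

Let $u$ be the largest size of a set $S$ with $\tA_S\ne\emptyset$, and $v$ the largest
size of a set $T$ with $\tB_T\ne\emptyset$. Then $u+v\le s-1$. The terms with
$|S|+|T|\le s-2$ contribute $O(n^{s-2})$ in total. So Claim \ref{clm:clean} and
\eqref{eq:g} force $u+v=s-1$, and with $x=|X|/n$,
\[
c\binom n{s-1}-O(n^{s-2})\le c\binom{|Y|}{u}\binom{|X|}{v}
\le\frac{cn^{s-1}}{(s-1)!}\binom{s-1}{v}x^v(1-x)^u.
\]
If $X$ and $Y$ are both nonempty, then $u,v\ge1$, since $\tA$ and $\tB$ cover $[n]$.
In that case the binomial probability $\binom{s-1}{v}x^v(1-x)^u$ is less than $1$ for
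all $x\in[0,1]$. By compactness it is bounded away from $1$, which is a contradiction
for large $n$.
\end{proof}

Exchanging the families if necessary, assume that $Y=\emptyset$, so that $\tB=\cB$.
Move from $K$ to $X$ every element $i$ such that $\tA$ is closed under
$A\mapsto A\triangle\{i\}$. Then
\[
\tA=\{A_0\cup W:A_0\in\cK,\ W\subset X\},
\]
where $\cK\subset2^K$ covers $K$ and is not closed under $A\mapsto A\triangle\{i\}$ for
any $i\in K$. Both $2^{-n}|\tA||\cB|=2^{-|K|}|\cK||\cB|$ and $g_s(n)$ are integer
multiples of $2^{-k_0}$. So Claim \ref{clm:clean} improves to
\begin{equation}\label{eq:integral}
2^{-|K|}|\cK||\cB|\ge g_s(n).
\end{equation}

\subsection{Determining the core}
For $j\ge0$ let
\[
\cD_j=\{D\subset K:\ell\le|D\cap A_0|\le\ell+j\text{ for all }A_0\in\cK\}.
\]
If $B\in\cB$, then $|B\cap X|=s-1-j$ for some $j\ge0$, and $B\cap K\in\cD_j$. By
\eqref{eq:integral},
\begin{equation}\label{eq:poly}
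g_s(n)\le2^{-|K|}|\cK|\sum_{j=0}^{s-1}|\cD_j|\binom{n-|K|}{s-1-j}.
\end{equation}
Both sides are polynomials in $n$, and they coincide when $|K|=2\ell-1$ and
$\cK=\{K\}$. Since $|K|\le k_0$, the right-hand side comes from a finite list of
polynomials. As $n$ is large, we may therefore compare leading coefficients.

The coefficients of $n^{s-1}$ give $|\cK||\cD_0|\ge c2^{|K|}$. By Section
\ref{sec:equality}, $(\cK,\cD_0)$ is a block pair with $\kappa\in\{2\ell-1,2\ell\}$
blocks. By the two properties of $\cK$ noted above, the blocks cover $K$. Thus
$|K|=\kappa+\tau$, where $\tau$ is the number of blocks of size $2$. The right-hand
side of \eqref{eq:poly} now equals
\[
c\binom n{s-1}+c\lambda\binom n{s-2}+O(n^{s-3}),\qquad\text{where }
\lambda=\frac{|\cD_1|}{|\cD_0|}-|K|.
\]
Comparing the next coefficients gives $\lambda\ge\lambda^*$, where
$\lambda^*=2-2\ell+\frac{\ell-1}{\ell+1}$ is the value of $\lambda$ for
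$|K|=2\ell-1$ and $\cK=\{K\}$.

\begin{claim}\label{clm:core}
$|K|=2\ell-1$ and $\cK=\{K\}$.
\end{claim}
\begin{proof}
There are two cases, according to which side of the block pair is $\cK$.

\emph{Case 1: $\cK$ consists of the sets with one element in each block.} Here
$|\cD_0|=\binom\kappa\ell$. If $D$ contains $a$ whole blocks and exactly half of $b$
other blocks, then its intersections with members of $\cK$ have sizes $a,\ldots,a+b$.
So $D\in\cD_1$ iff $(a,b)\in\{(\ell,0),(\ell+1,0),(\ell,1)\}$. Hence
$|\cD_1|=\binom\kappa\ell+\binom\kappa{\ell+1}+2\tau\binom{\kappa-1}\ell$, and
\[
\lambda=1+\frac{\kappa-\ell}{\ell+1}-\kappa-\tau\,\frac{2\ell-\kappa}{\kappa}
=\begin{cases}
\lambda^*-\frac{\tau}{2\ell-1}&\text{if }\kappa=2\ell-1,\\[2pt]
\lambda^*-\frac{\ell}{\ell+1}&\text{if }\kappa=2\ell.
\end{cases}
\]
Thus $\kappa=2\ell-1$ and $\tau=0$, as required.

\emph{Case 2: $\cK$ consists of the unions of $\ell$ blocks.} Here $|\cD_0|=2^\tau$.
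We first check that every $D\in\cD_1$ meets every block. This is clear for $\ell=1$.
Let $\ell\ge2$, so that $\kappa\ge\ell+1$, and suppose that $D$ misses a block $S$. A
member of $\cK$ containing $S$ meets $D$ in at least $\ell$ elements, so $D$ contains a
block $S'$ of size $2$. Take $\ell-1$ blocks other than $S,S'$, and add either $S$ or
$S'$. The two resulting intersection sizes with $D$ differ by $2$, a contradiction.

If $\ell\ge2$, it follows that $D$ contains at most one block of size $2$, so
$|\cD_1|/|\cD_0|\le1+\tau/2$. If $\ell=1$, then $\tau\le2$ and
$|\cD_1|/|\cD_0|\le(3/2)^\tau$. In both cases the ratio is at most $1+3\tau/4$, and
\[
\lambda\le1-\kappa-\tau/4\le2-2\ell\le\lambda^*.
\]
Equality throughout requires $\tau=0$ and $\ell=\kappa=1$. Then $|K|=1$ and
$\cK=\{K\}$, as required.
\end{proof}

After permuting $[n]$ we have $\tA=\cA^*$. Intersecting the members of $\cB$ with
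$[2\ell-1]$ and with $[n]$ shows that $\cB\subset\cB^*$, and \eqref{eq:integral} then
gives $\cB=\cB^*$. In particular $\cB$ contains all $\ell$-subsets of $[2\ell-1]$, so
every member of $\cA$ contains $[2\ell-1]$. Hence $\cA=\cA^*$. This completes the
proof of Lemma \ref{lem:tight}, and with it that of Theorem \ref{thm:L}. \qed

\section{Concluding remarks and open problems}\label{sec:concl}
\begin{itemize}
\item Theorem \ref{thm:dim} is tight beyond the case $d=n-1$. Let $0\le\delta<\ell$ and
$n\ge2\ell-\delta-1$. Take an extremal $(\ell-\delta)$-cross-intersecting pair on
$n-\delta$ elements, and add the same $\delta$ new elements to all its sets. The
resulting pair attains the bound with $d=n-1-\delta$.

\item Theorem \ref{thm:L} needs some lower bound on $n$. For $L=\{3,4\}$ and $n=5$, the
pair \eqref{eq:star} has product $15$, whereas $\cA=\{[4],[5]\}$ and
$\cB=\{B:|B\cap[4]|\ge3,\ |B|\le4\}$ have product $18$. Our proof gives no explicit
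value of $n_0(L)$. It remains open to determine $P_L(n)$ for all intervals $L$ and all
$n$, and to decide whether $n_0$ can be taken to depend only on $\ell$ and $s$.

\item Suppose that the longest run of consecutive integers in a fixed set $L$ of
positive integers is unique, and equals $\{\ell,\ldots,\ell+r-1\}$. Then $r-1$
applications of $L\mapsto L'$ lead to $\{\ell\}$. So \eqref{eq:rec}, Theorem
\ref{thm:main} and the pair \eqref{eq:star} with $s=r$ give
$P_L(n)=(1+o(1))\binom{2\ell}{\ell}\binom n{r-1}2^{n-2\ell}$. To handle general $L$ in
this way, one would need to determine $P_L(n)$ when $L$ contains no two consecutive
integers.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ACZ} R. Ahlswede, N. Cai and Z. Zhang, A general 4-words inequality with
consequences for 2-way communication complexity, \emph{Adv. in Appl. Math.} 10 (1989),
75--94.
\bibitem{AL} N. Alon and E. Lubetzky, Uniformly cross intersecting families,
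\emph{Combinatorica} 29 (2009), 389--431; arXiv:math/0608173.
\bibitem{Erdos} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer.
Math. Soc.} 51 (1945), 898--902.
\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of
finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.
\bibitem{FR} P. Frankl and V. R\"odl, Forbidden intersections, \emph{Trans. Amer. Math.
Soc.} 300 (1987), 259--286.
\bibitem{Harper} L. H. Harper, Optimal assignments of numbers to vertices, \emph{J. Soc.
Indust. Appl. Math.} 12 (1964), 131--135.
\bibitem{Hart} S. Hart, A note on the edges of the $n$-cube, \emph{Discrete Math.} 14
(1976), 157--163.
\bibitem{KS} P. Keevash and B. Sudakov, On a restricted cross-intersection problem,
\emph{J. Combin. Theory Ser. A} 113 (2006), 1536--1542.
\bibitem{Lubell} D. Lubell, A short proof of Sperner's lemma, \emph{J. Combin. Theory} 1
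(1966), 299.
\bibitem{Sgall} J. Sgall, Bounds on pairs of families with restricted intersections,
\emph{Combinatorica} 19 (1999), 555--566.
\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory,
stability problems, in: \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic
Press, 1968, 279--319.
\end{thebibliography}
\end{document}
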